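\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\lpp}{lpp}
\DeclareMathOperator{\lps}{lps}
\newcommand{\uu}{\mathbf u}

\title{On the Asymptotic Complexity of Rich Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An infinite word is rich if each of its factors $w$ contains $|w|+1$ distinct palindromes. Let $C(n)$ be the number of factors of length $n$ of an infinite rich word over $q$ letters. Gabri\'c recently showed that $C(n)=O(n^3)$. We prove that $C(n)/n^3$ always converges, and that the supremum of the possible limits is $(q-1)/\pi^2$. For uniformly recurrent rich words we prove that $C(n)=o(n^3)$. This is optimal: for every function $\omega$ tending to infinity, some uniformly recurrent binary rich word satisfies $C(n)\geq n^3/\omega(n)$ for all large $n$.
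\end{abstract}

\section{Introduction}

A word of length $n$ has at most $n+1$ distinct palindromic factors \cite{DJP}. It is \emph{rich} if it has that many, and an infinite word is rich if all its factors are. Sturmian words, Arnoux--Rauzy words and codings of symmetric interval exchanges are the classical examples, see \cite{DJP,BMP,GJWZ}.

Two counting questions measure how restrictive richness is. The first asks for the number $R_n(q)$ of rich words of length $n$ over $q$ letters. Guo, Shallit and Shur \cite{GSS} gave a superpolynomial lower bound, Rukavicka \cite{Ru17} proved that the growth is subexponential, and Gabri\'c \cite{Ga} has now shown that $\ln R_n(q)=\Theta(n^{2/3})$.

The second question, which is our subject, asks how many of these words can occur together in one infinite rich word $\uu$. Let $C_\uu(n)$ denote the number of its factors of length $n$. A quasipolynomial upper bound was given in \cite{Ru21}, and the best known bound is $C_\uu(n)=O(n^3)$, again from \cite{Ga}. The classical examples have linear complexity. Bucci, De Luca, Glen and Zamboni \cite{BDGZ} exhibited a recurrent rich word of quadratic complexity. We are not aware of an earlier infinite example with faster growth, or of a uniformly recurrent example with superlinear growth.

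We prove the following.
\begin{itemize}
\item For every infinite rich word over $q$ letters, the limit
\[
\lim_{n\to\infty}\frac{C_\uu(n)}{n^3}
\]
exists and is at most $(q-1)/\pi^2$ (Theorem \ref{law}).
\item The limit can be arbitrarily close to $(q-1)/\pi^2$, even for recurrent words (Theorem \ref{cubic}).
\item The limit is $0$ for every uniformly recurrent rich word (Theorem \ref{zero}).
\item For uniformly recurrent binary rich words, the convergence to $0$ can be arbitrarily slow (Theorem \ref{slow}).
\end{itemize}
For comparison, all Sturmian words together have $(1+o(1))n^3/\pi^2$ factors of length $n$ \cite{Mi}. Through the identity (\ref{pc}) below, our results also give the corresponding statements about the number of palindromes in recurrent rich words. They do not decide whether $n^{-2/3}\ln R_n(q)$ converges.

Our tool is a weight on right special factors whose total does not increase with the length. It is a variant of the weight on palindromes used in the proof of \cite[Lemma 9]{Ga}. The new point is to study the weight that is lost. Where little is lost, the special factors must branch like the Stern--Brocot tree, and this gives the limit. Uniform recurrence forces all the weight to be lost eventually. Our constructions extend the admissible words of \cite[Section 3]{Ga}, and the way they are joined, from words to trees of words.

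Section \ref{prelim} collects known facts, and Section \ref{weights} introduces the weight. Sections \ref{limit} and \ref{uniform} contain the two limit theorems. The examples are built in Sections \ref{tries} and \ref{examples}.

\section{Preliminaries}\label{prelim}

We fix an alphabet of $q\geq2$ letters. Implicit constants may depend on $q$. The reversal of a word $v$ is $\tilde v$. Its longest palindromic prefix and suffix are $\lpp(v)$ and $\lps(v)$. If $v=s\lps(v)$, then $v^+=v\tilde s$ is the shortest palindrome with prefix $v$. A \emph{complete return} to $h$ is a word with exactly two occurrences of $h$, one as a prefix and one as a suffix. Every positive integer that is at least $|v|$ counts as a period of $v$. By the theorem of Fine and Wilf, a word with periods $i,j$ and length at least $i+j-\gcd(i,j)$ has period $\gcd(i,j)$.

An infinite word is \emph{recurrent} if every factor occurs infinitely often, and \emph{uniformly recurrent} if every factor occurs with bounded gaps.

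A word is rich if and only if $\lps(v)$ occurs only once in $v$ for each prefix $v$ \cite{DJP}. In a rich word, complete returns to palindromes are palindromes \cite{GJWZ}. If $\uu$ is rich and recurrent, then its set of factors is closed under reversal \cite{GJWZ}, and by \cite{BDGZ} the number $P_\uu(n)$ of its palindromic factors of length $n$ satisfies
\begin{equation}\label{pc}
P_\uu(n)+P_\uu(n+1)=C_\uu(n+1)-C_\uu(n)+2.
\end{equation}

By a \emph{rich language} we mean a nonempty set $L$, closed under taking factors and reversals, such that each member or its reversal occurs in one fixed infinite rich word $\uu$. For words whose factors are closed under reversal the next lemma is known, see \cite{BPS10,LPS}.

\begin{lemma}\label{forest}
Let $L$ be a rich language and $v\in L$. If $v$ is not a palindrome, the bipartite graph whose edges are the pairs $(a,x)$ with $avx\in L$ is a forest. If $v$ is a palindrome, the graph whose edges are the pairs $\{a,x\}$ with $a\neq x$ and $avx\in L$ is a forest.
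\end{lemma}
\begin{proof}
Order the edges by the first occurrence in $\uu$ of $avx$ or its reversal. Suppose that this occurrence reads $bv'y$ and ends the prefix $w$. Since $bv'y$ is not a palindrome and its reversal has not occurred, $\lps(w)$ is a suffix of $v'y$. Hence neither $v'y$ nor its reversal has occurred earlier. Thus every edge has an endpoint that lies on no earlier edge.
\end{proof}

\section{Weights of special factors}\label{weights}

Let $L$ be a rich language. For $v\in L$ let $E(v)$ be the set of letters $x$ with $vx\in L$. We call $v$ \emph{special} if $|E(v)|\geq2$, and \emph{wide} if $|E(v)|\geq3$. The special words form a tree, in which the \emph{children} of $v$ are the special words $av$. An \emph{antichain} is a set of special words none of which is a suffix of another.

\begin{definition}
The \emph{labels} of $v$ are the numbers
\[
\lambda_x(v)=2|v|+2-|\lpp(v)|-|\lps(vx)|,\qquad x\in E(v).
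\]
If $v$ is not a palindrome, the \emph{increment} of $av$ is
\[
d(av)=|\lpp(v)|+2-|\lpp(av)|.
\]
\end{definition}
Note that $1\leq\lambda_x(v)\leq2|v|+1$.

\begin{lemma}\label{labels}
\begin{enumerate}
\item[(a)] $\lambda_x(v)$ is a period of $vx$.
\item[(b)] If $x\neq y$, then $\lambda_x(v)+\lambda_y(v)\geq|v|+2$.
\item[(c)] If $v$ is not a palindrome, then $\lambda_x(av)=\lambda_x(v)+d(av)$. The increment is either $0$ or a period of $\lpp(v)$.
\item[(d)] If $v$ is a palindrome, then $\lambda_a(av)=\lambda_a(v)$, and $\lambda_x(av)=\lambda_x(v)+\lambda_a(v)$ for $x\neq a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take a position $i$ with $i+\lambda_x(v)\leq|v|+1$. It lies in $\lpp(v)$, and its mirror image there lies in $\lps(vx)$. Reflecting again in $\lps(vx)$ gives the position $i+\lambda_x(v)$.

(b) Otherwise $v$ has the greatest common divisor of the two labels as a period, and (a) gives $x=y$.

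(c) Here $avx$ is not a palindrome, so $\lps(avx)=\lps(vx)$. Moreover, $\lpp(av)$ is either $a$ or $ara$, where $r$ is a palindromic prefix, and hence a border, of $\lpp(v)$.

(d) Here $|\lpp(av)|=|\lps(va)|=|v|+2-\lambda_a(v)$. The word $\lps(avx)$ equals $ava$ if $x=a$, and $\lps(vx)$ otherwise.
\end{proof}

\begin{definition}
The \emph{weight} of a special word is
\[
W(v)=\max_T\sum_{\{x,y\}\in T}\frac1{\lambda_x(v)\lambda_y(v)},
\]
where $T$ ranges over the trees with vertex set $E(v)$. Other words have weight $0$. The \emph{loss} at $v$ is $\delta(v)=W(v)-\sum_aW(av)$.
\end{definition}
The maximum is attained by the star centered at a letter with the least label, as one sees by rooting $T$ at that letter.

\begin{proposition}\label{kraft}
We have $\delta(v)\geq0$ for all $v$. If $v$ is not a palindrome, then
\begin{equation}\label{incr}
\delta(v)\geq(2|v|+3)^{-3}\sum_{av\text{ special}}d(av).
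\end{equation}
There are at most $q-2$ wide words of each length.
\end{proposition}
\begin{proof}
Suppose that $v$ is not a palindrome. By Lemma \ref{forest}, optimal trees for the children of $v$ are edge-disjoint, and their union is a forest on $E(v)$. Evaluated with the labels of $v$, this forest has weight at most $W(v)$. Passing to the labels of $av$ lowers the term of each of its edges by at least $d(av)/(2|v|+3)^3$. This proves (\ref{incr}).

Suppose that $v$ is a palindrome, and let $G$ be the forest on $E(v)$ from Lemma \ref{forest}. Write $\lambda_x=\lambda_x(v)$. Then $W(av)$ is at most the sum of $1/(\lambda_a(\lambda_a+\lambda_x))$ over the neighbors $x$ of $a$. Summing over $a$ and using
\begin{equation}\label{farey}
\frac1{\alpha(\alpha+\beta)}+\frac1{(\alpha+\beta)\beta}=\frac1{\alpha\beta},
\end{equation}
we obtain $\delta(v)\geq0$.

Finally, the sum of $|E(av)|-2$ over the children of a special word $v$ is at most $|E(v)|-2$. In the first case this follows by counting the edges of the forest. In the second it follows from $|E(av)|\leq\deg_G(a)+1$. Induction on the length gives the last claim.
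\end{proof}

Let $\Phi_n$ be the total weight of the words of length $n$. We have shown that
\begin{equation}\label{total}
q-1\geq\Phi_0\geq\Phi_1\geq\cdots,\qquad \sum_{v\in L}\delta(v)\leq q-1.
\end{equation}
Put $\theta=\theta(L)=\lim\Phi_n$. Also, an antichain of words ending with $v$ has total weight at most $W(v)$. By Lemma \ref{labels}(b), a single word of length $n$ has weight $O(1/n)$. So the wide words of length $n$ have total weight $O(1/n)$.

We now compare the tree of special words with a tree that has no loss. Fix $m\geq1$ and $0<\varepsilon<1$. A special word $w$ of length at least $m$ is \emph{narrow} if its suffix $v$ of length $m$ is not wide. In that case we name the letters of $E(v)=E(w)$ as $0$ and $1$.

The \emph{ideal tree} of $v$ is the infinite binary tree with the pair $(\lambda_0(v),\lambda_1(v))$ at the top, in which $(\alpha,\beta)$ has the $0$-child $(\alpha,\alpha+\beta)$ and the $1$-child $(\alpha+\beta,\beta)$. The vertex $(\alpha,\beta)$ has weight $1/(\alpha\beta)$. List, by increasing $|p|$, the letters $a$ such that $ap$ is a suffix of $w$ and $p$ is a palindrome of length at least $m$. These letters are $0$ or $1$, since $pa\in L$. The list describes a path in the ideal tree. We call its end $(\alpha,\beta)$ the \emph{ideal vertex} of $w$, and put $W^*(w)=1/(\alpha\beta)$. We also put
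\[
\sigma(w)=\lambda_0(w)-|\lps(w1)|=\lambda_1(w)-|\lps(w0)|.
\]
We call $w$ \emph{good} if it is narrow and $W^*(w')\leq(1+\varepsilon)W(w')$ for all its suffixes $w'$ of length at least $m$.

\begin{lemma}\label{ideal}
\begin{enumerate}
\item[(a)] $W(w)\leq W^*(w)$ for narrow $w$. The members of an antichain of narrow words ending with the same $v$ have pairwise incomparable ideal vertices.
\item[(b)] The ideal vertex of a narrow palindrome $p$ satisfies $\alpha+\beta\leq|p|+2m+3$.
\item[(c)] If $w$ is good, then $\alpha+\beta>|w|/(1+\varepsilon)$ and
\[
\sigma(w)\leq2m+1+\varepsilon\min(\lambda_0(w),\lambda_1(w)).
\]
\item[(d)] In an antichain of words of length at least $m$, the words that are not good have total weight at most $(\Phi_m-\theta)/\varepsilon+O(1/m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta$ be the sum of the increments on the path from $v$ to $w$. A step from a palindrome $p$ to $0p$ changes neither $\lambda_0$ nor $\lps(p1)$, so it preserves $\sigma$. The same holds for $1p$. Hence Lemma \ref{labels} gives
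\[
\lambda_0(w)\geq\alpha+\Delta,\qquad\lambda_1(w)\geq\beta+\Delta,\qquad
\sigma(w)=\sigma(v)+\Delta\leq2m+1+\Delta.
\]
By Lemma \ref{forest}, a narrow word with two children is a palindrome. This proves (a). For a palindrome we have $\lambda_0(p)+\lambda_1(p)=|p|+2+\sigma(p)$, which proves (b). For a good word we have $\lambda_0\leq(1+\varepsilon)\alpha$ and $\lambda_1\leq(1+\varepsilon)\beta$, which together with Lemma \ref{labels}(b) proves (c).

In (d) we may assume that the antichain is finite. The words that are not narrow contribute $O(1/m)$. Replace each remaining word that is not good by its shortest suffix with $W^*>(1+\varepsilon)W$. We get an antichain $V$ of at least the same weight. Complete $V$ by all special words of some large length $n$ that have no suffix in $V$, and set $W^*=W$ on words that are not narrow. On the completed antichain, $\sum W\geq\Phi_n\geq\theta$, while $\sum W^*\leq\Phi_m$ by (a) and (\ref{farey}). Therefore $\varepsilon\sum_{w\in V}W(w)\leq\Phi_m-\theta$.
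\end{proof}

\section{The complexity has a cubic limit}\label{limit}

\begin{theorem}\label{law}
For every infinite rich word $\uu$ over $q$ letters there is $\theta\in[0,q-1]$ such that
\[
\lim_{n\to\infty}\frac{C_\uu(n+1)-C_\uu(n)}{n^2}=\frac{3\theta}{\pi^2},
\qquad\text{and hence}\qquad
\lim_{n\to\infty}\frac{C_\uu(n)}{n^3}=\frac{\theta}{\pi^2}.
\]
Here $\theta=\theta(L)$, where $L$ consists of the factors of $\uu$ and their reversals.
\end{theorem}

We first treat languages. Let $s_L(n)$ be the sum of $|E(v)|-1$ over the special words of length $n$.

\begin{proposition}\label{language}
Every rich language satisfies $s_L(n)/n^2\to3\theta(L)/\pi^2$.
\end{proposition}
\begin{proof}
Fix $m$ and $\varepsilon$, and let $v$ be a narrow word of length $m$. The \emph{cut at $X$} of its ideal tree consists of the first vertex with $\alpha+\beta>X$ on each infinite path. The sums $\alpha+\beta$ in the tree are the numbers $i\lambda_0(v)+j\lambda_1(v)$, one for each pair $(i,j)$ of coprime positive integers. The cut has one more vertex than there are sums not exceeding $X$. Coprime pairs have density $6/\pi^2$, so the cut has
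\[
\left(\frac3{\pi^2}+o(1)\right)W(v)X^2
\]
vertices as $X\to\infty$. Their weights add up to $W(v)$, and for large $X$ each is at least $X^{-2}$.

Consider the special words of length $n$ that end with $v$. Their ideal vertices are incomparable, and by Lemma \ref{ideal}(b) they lie on or above the cut at $n+2m+2$. The words that are not narrow contribute at most $(2n+1)^2\,O(1/m)$ to $s_L(n)$, because $|E(w)|-1\leq(2n+1)^2W(w)$. Thus
\[
\limsup_{n\to\infty}\frac{s_L(n)}{n^2}\leq\frac3{\pi^2}\Phi_m+O(1/m).
\]

For the lower bound, take the cuts at $X=n/(1+\varepsilon)$ for all narrow $v$ of length $m$. By Lemma \ref{ideal}(c), the ideal vertex of every good word of length $n$ lies on or below one cut vertex. By Lemma \ref{ideal}(d), these words have total weight at least $\theta-(\Phi_m-\theta)/\varepsilon-O(1/m)$. So, by Lemma \ref{ideal}(a), the cut vertices that receive no good word have total weight at most
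\[
\xi=(1+1/\varepsilon)(\Phi_m-\theta)+O(1/m).
\]
There are at most $\xi n^2$ of them. Consequently
\[
\liminf_{n\to\infty}\frac{s_L(n)}{n^2}\geq\frac{3(\Phi_m-O(1/m))}{\pi^2(1+\varepsilon)^2}-\xi.
\]
Let $m\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}]
Let $L'$ be the set of factors of the palindromes occurring in $\uu$. It is a rich language, and
\[
s_{L'}(n)\leq C_\uu(n+1)-C_\uu(n)\leq s_L(n).
\]
It suffices to show that $\theta(L)\leq\theta(L')$. Let $v\in L$ have length $m$ and $E(v)=\{0,1\}$. If some special word $p$ ending with $v$ has two children, then $p$ is a palindrome and $0p0,1p1\in L$. In this case $v0,v1\in L'$, so $v$ has the same weight in both languages. Otherwise at most one special word of each length $n$ ends with $v$, and its weight tends to $0$. Hence $\theta(L)\leq\Phi_m(L')+O(1/m)$ for every $m$.
\end{proof}

In Section \ref{examples} we need a lower bound that is useful when $\theta=0$.

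\begin{lemma}\label{lower}
In a binary rich language, $s_L(n)\geq\Phi_n^2n^2/192-1$ for all $n$.
\end{lemma}
\begin{proof}
We may assume $n\Phi_n\geq12$. Put $m=\lfloor n\Phi_n/12\rfloor$. Let $v$ be special of length $m$, with $\lambda_0(v)\leq\lambda_1(v)$, so that $m/2\leq\lambda_1(v)\leq3m$. Every special word of length $n$ has a label that is at least $n/2$. Among those ending with $v$, at most one has an ideal path consisting only of zeros. Its weight is at most $2/(n\lambda_0(v))\leq6mW(v)/n$. The others have both labels at least $m/2$, so their weights are at most $4/(mn)$. Since $\Phi_m\leq1$, we get
\[
\Phi_n\leq\frac{6m}n+\frac{4s_L(n)}{mn}.
\]
The claim follows from $n\Phi_n/24\leq m\leq n\Phi_n/12$.
\end{proof}

\section{Uniformly recurrent rich words are subcubic}\label{uniform}

\begin{theorem}\label{zero}
Every uniformly recurrent rich word $\uu$ satisfies $C_\uu(n)=o(n^3)$.
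\end{theorem}

Let $L$ be the set of factors of $\uu$. Every long branch of the tree of special words must acquire a given palindrome $h$. We shall see that it can do so with a small loss only just after leaving a long periodic stretch. Proposition \ref{cusps} shows that such stretches cause losses on other branches.

A \emph{cusp} is a pair $(\mathbf p,a)$. Here $\mathbf p$ is a left-infinite periodic word with arbitrarily long palindromic suffixes, and $a$ is a letter other than the letter $b$ that continues the period. We write $e$ for the least period.

In the two-sided periodic extension of $\mathbf p$, every palindrome of length at least $e$ is centered on an axis of symmetry, and consecutive axes are $e/2$ apart. So for each $j\geq1$ the word $\mathbf p$ has exactly one palindromic suffix $p_j$ with $je\leq|p_j|<(j+1)e$, and this suffix is preceded by $b$. It follows that $\rho=|\lps(p_ja)|$ does not depend on $j$, and that $\rho\leq e+1$. Furthermore,
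\begin{equation}\label{periodic}
\lambda_x(y)=e\quad\text{if $yx$ is a factor of $\mathbf p$ and $|y|\geq3e$.}
\end{equation}
Indeed, the spacing of the axes gives $\lambda_x(y)<2e$, and a period of $yx$ of that size is a multiple of $e$.

Put $j_0=20q^2$, $J=j_0+4$ and $K=3J$.

\begin{proposition}\label{cusps}
Let $h$ be a nonempty palindrome. Consider a set of cusps, each given with an index $k$ and a number $D\geq e$, such that
\begin{enumerate}
\item[(i)] $e\geq12|h|$, $\rho\geq e/2$ and $|p_k|\geq KD$;
\item[(ii)] $E(p_j)=\{a,b\}$ for $1\leq j\leq k$, and $h$ does not occur in $p_k$;
\item[(iii)] $h$ occurs in a word $p_kt\in L$, where $t$ begins with $a$ and $|t|\leq D$.
\end{enumerate}
Then the sum of $1/(eD)$ over these cusps is bounded by a constant depending only on $q$.
\end{proposition}
\begin{proof}
Say that $w\in L$ is \emph{attached} to a cusp in either of two cases:
\begin{itemize}
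\item $w$ is a prefix of $p_k$ of length at least $4e$;
\item $|w|$ or a label of $w$ lies in $[e,Ke]$, and $p_4a$ or $ap_4$ occurs within the last $Ke$ letters of $w$.
\end{itemize}
A word is attached to $O(1)$ cusps. In the first case it determines $\mathbf p$. In the second case it confines $e$ to $O(1)$ intervals $[Y,3Y/2)$. For periods in one such interval, two occurrences of words of the form $p_4a$ that end at distance at most $Y$ have, by Fine and Wilf, the same period and the same end. So there are $O(K)$ such occurrences, and likewise for $ap_4$.

By (\ref{total}), it is therefore enough to show that the words attached to one cusp have total loss at least $c/(eD)$, for some $c=c(q)>0$. Suppose that their loss is smaller, with $c$ sufficiently small.

Call a word \emph{local} if it has length at most $Ke$ and contains $p_4a$ or $ap_4$. Since $D\geq e$, our assumption has three consequences. First, by (\ref{incr}), the increments of the children of all local non-palindromes add up to less than $e/4$. Second, every local special word has a child, as otherwise its whole weight is lost. Third, $ap_j$ is special for $j_0\leq j\leq J$, as otherwise $\delta(p_j)\geq1/(\lambda_a(p_j)(\lambda_a(p_j)+e))$.

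\medskip\noindent\emph{Step 1: the next palindrome.}
Let $j_0\leq j\leq J$. Starting from $ap_j$, follow the unique child until a palindrome $r_j$ is reached. The quantity $|w|-|\lpp(w)|$ starts at $|p_j|+1-\rho$, and a step with increment $d$ changes it by $d-1$. So $r_j$ exists and is local. Writing $|r_j|=2|p_j|-\kappa_j$, we have
\[
0\leq\kappa_j\leq e,\qquad\lambda_a(r_j)=|p_j|-\kappa_j,\qquad\lambda_b(r_j)=|p_j|-\kappa_j+e.
\]
The word $r_j$ begins with $p_ja$ and ends with $ap_j$. Along the path we have $|\lpp(w)|\geq\rho-e/4>|h|$. Hence $r_j$ does not contain $h$, since its shortest suffix containing $h$ would have $h$ as longest palindromic prefix.

\medskip\noindent\emph{Step 2: the continuation of $p_ja$ is forced.}
Suppose that $p_js$ is special, where $s$ begins with $a$ and $|s|\leq(j-3)e$. Let $y$ be a suffix of $p_j$ with $|y|\geq|p_{j-1}|$. A palindromic prefix of $ys$ longer than $y$ would be covered by $y$ and $\tilde y$, overlapping in at least $e$ letters. It would then have period $e$, which $ya$ does not. So no such $ys$ is a palindrome, and $\lpp(p_is)=p_i$ for $i=j-1,j$. The increments from $p_{j-1}s$ to $p_js$ therefore add up to $2e-e=e$, a contradiction.

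Thus, whenever $p_j$ is followed by $a$, the next $(j-3)e$ letters are the same as in $r_j$. Apply this to the occurrence of $p_ja$ that ends the prefix $p_Ja$ of $r_J$. In both $r_j$ and $r_J$ the final block with period $e$ cannot be extended to the left, so $\kappa_j=\kappa_J$. Call this number $\kappa$.

If $x$ ends with $p_{j_0}$ and $y$ begins with $p_{j_0}$, let $x\circ y$ be the word obtained by overlapping them in $\kappa$ letters. In it, $x$ is followed by $a$ and $y$ is preceded by $a$. We have shown that $r_j=p_j\circ p_j$, and that every occurrence of $p_Ja$ extends to $p_J\circ p_{j_0}$.

\medskip\noindent\emph{Step 3: the way to $h$.}
Read an occurrence of $p_kt$ in $\uu$, starting with $y_0=p_k$. Suppose that the current block $y_n$ is some $p_i$ with $i\geq J$, and is followed by $a$. By Step 2 the text continues as $y_n\circ y_{n+1}$, where $y_{n+1}$ begins with $p_{j_0}$ and is extended as far as the period $e$ persists. All factors of length at most $e$ of $y_0\circ\dots\circ y_{n+1}$ occur in $r_J$. This word therefore avoids $h$, and is shorter than $p_kt$.

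So the process stops at a block $y$ with $j_0e\leq|y|\leq2D$. This block is preceded by $a$ and followed by a letter $x$ that breaks the period. Either $yx$ is not of the form $p_ia$, or $yx=p_ia$ with $j_0\leq i<J$. We exclude these cases in turn.

\medskip\noindent\emph{Step 4: the first case.}
Let $x'$ be the letter that continues the period of $y$. The words $ayx'$ and $byx'$ occur in $ap_k$, and $ayx\in L$. If $byx$ were in $L$, the graph of Lemma \ref{forest} would contain a cycle: a quadrilateral if $y$ is not a palindrome, and the triangle $a,b,x$ if it is. So $byx\notin L$.

By (\ref{periodic}) and Lemma \ref{labels}(b), the least label of $y$ is $\lambda_{x'}(y)=e$. Hence $W(by)\leq W(y)-1/(e\lambda_x(y))$. For a letter $b'\neq b$, Fine and Wilf show that every period, and so every label, of $b'y$ exceeds $|y|-e\geq|y|/2$. Therefore
\[
\delta(y)\geq\frac1{3e|y|}-\frac{4q^2}{|y|^2}\geq\frac1{8e|y|}\geq\frac1{16eD}.
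\]
As $y$ is attached, this is a contradiction.

\medskip\noindent\emph{Step 5: the second case.}
The palindromes $U=ap_ia$ and $V=bp_ib$ both occur in $p_{i+2}t$, a word of length less than $(J+3)D$. Consider the two-sided word
\[
\mathbf g=\cdots\circ p_{i+1}\circ p_{i+1}\circ\cdots,
\]
which has period $g=|p_{i+1}|-\kappa\in[e,Ke]$. In $\mathbf g$, the word $p_i$ occurs only as a prefix or suffix of a block. So $\mathbf g$ contains neither $U$ nor $V$.

By Step 1, $\lambda_a(r_{i+1})=\lambda_b(r_i)=g$. We follow two paths in the tree of special words. The first starts at $r_{i+1}$ and prepends $z=a$ at each palindrome. The second starts at $r_i$ and prepends $z=b$ at each palindrome. At other words they take the unique child. A path \emph{stops} at $w$ if the required child does not exist or has a positive increment.

Up to that point $\lambda_z(w)=g$, so $w$ is attached and $wz$ has period $g$. The initial words $r_{i+1}a$ and $r_ib$ are factors of $\mathbf g$ longer than $g$. Hence every such $wz$ is a factor of $\mathbf g$.

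We claim that a stop at $w$ implies $\delta(w)\geq c'/(e|w|)$ for some $c'=c'(q)>0$. If the child is missing, then $\delta(w)\geq1/(g(g+2|w|+1))$. Suppose instead that it has a positive increment $d$. Just after the last palindrome $w_0$ on the path, the longest palindromic prefix has length $|w_0|+2-g\geq6e$, and it has only grown since. So $\lpp(w)$ contains $2e$ consecutive letters of one block, and Lemma \ref{labels}(c) gives $d\geq e$. Then $\delta(w)\geq W(w)e/(g+e)$, which proves the claim.

For small $c$, neither path therefore stops before length $5KD$. Choose a palindromic factor $Z$ of $\mathbf g$ with $(J+3)D\leq|Z|\leq(J+3)D+g$. It occurs in a word $w$ of the first path and in a word $w'$ of the second. Both words are special. The factor $wb$ contains $Z$ and $V$ but not $U$. The factor $w'a$ contains $Z$ and $U$ but not $V$. The factor $p_{i+2}t$ contains $U$ and $V$ but not $Z$.

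None of $U,V,Z$ is a factor of another. List their occurrences in $\uu$ from left to right. By the preceding paragraph, each of the three pairs is adjacent somewhere in the list. But complete returns are palindromes, so a symbol that reappears is preceded by the symbol that followed its previous appearance. A new adjacent pair of distinct symbols can thus arise only with a new symbol. There are at most two such pairs, which is the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
Suppose that $\theta>0$, and let $0<\varepsilon<1/(100K)$. Choose $m$ so large that the bound in Lemma \ref{ideal}(d) is at most $\varepsilon$.

For a palindrome $h\in L$, let $\mathcal U(h)$ be the set of special words in which $h$ occurs exactly once, as a prefix. It is an antichain. By uniform recurrence every long special word has a suffix in it, so its weight is at least $\theta$. Every $w\in\mathcal U(h)$ has $\lpp(w)=h$, so these sets are disjoint.

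By (\ref{pc}) and Theorem \ref{law}, there are $(3\theta/\pi^2+o(1))\ell^2$ palindromes of length $\ell$ or $\ell+1$. All words of length at most $(\ell+1)/\varepsilon$ together have weight $O(\ell/\varepsilon)$. For large $\ell$ we can therefore choose $h$, with $|h|\geq m$, so that the words of $\mathcal U(h)$ shorter than $|h|/\varepsilon$ have weight at most $\varepsilon$. Remove these words, and those that are not good. The remaining set $\mathcal U$ has weight at least $\theta-2\varepsilon$.

Let $w\in\mathcal U$. Lemma \ref{ideal}(c) gives $\sigma(w)\leq6\varepsilon|w|$. Write $w=zp$ with $p=\lps(w)$. The word $z$ is nonempty; let $a$ be its last letter. We have $|p|\geq m$, since otherwise $\sigma(w)\geq2|w|-|h|-2m>6\varepsilon|w|$. So $E(p)=E(w)=\{a,b\}$ for some letter $b$. Put $e=\lambda_b(p)$. From $\lps(wa)=apa$ and $\lps(wb)=\lps(pb)$ we obtain
\[
\sigma(w)=2|z|+e-|h|-2.
\]
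Thus $2|z|+e\leq9\varepsilon|w|$, and
\begin{equation}\label{depth}
|z|+e+|h|\leq20\varepsilon|p|.
\end{equation}
The word $pb$ has period $e$. If the least period of $p$ were smaller, it would divide $e$ and produce a longer palindromic suffix of $pb$. So $p$ is one of the words $p_k$ of a cusp $(\mathbf p,a)$ with least period $e$.

By Lemma \ref{labels}, $W(w)\leq W(ap)\leq\lambda_a(p)^{-2}\leq4/|p|^2$. Distinct words of $\mathcal U$ give distinct words $ap$, because the tree below $ap$ branches only at palindromes. For each cusp that arises, let $D$ be the least value of the left side of (\ref{depth}). The corresponding lengths $|p|$ are distinct, congruent modulo $e$, and at least $D/(20\varepsilon)\geq e$. Summing $4/|p|^2$ over them gives at most $160\varepsilon/(eD)$. Hence
\begin{equation}\label{final}
\theta-2\varepsilon\leq160\varepsilon\sum_{\text{cusps}}\frac1{eD}.
\end{equation}

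Proposition \ref{cusps} applies to the cusps with $e\geq12|h|$. We take the word $w$ that realizes $D$, and $t=\tilde z$. The only condition that needs a comment is $\rho\geq e/2$. It holds because $p$ is good, so that $\rho=e-\sigma(p)\geq e-(2m+1)-\varepsilon e$.

For a cusp with $e<12|h|$, let $y$ be the suffix of $p$ of length $40|h|$. The pair $(y,a)$ determines the cusp. By (\ref{periodic}), it contributes a term $1/(e\lambda_a(y))\geq1/(81eD)$ to $\Phi_{40|h|}$.

The sum in (\ref{final}) is thus bounded in terms of $q$ alone. Letting $\varepsilon\to0$ contradicts $\theta>0$.
\end{proof}

\section{Rich tries}\label{tries}

A \emph{trie} is a set of words closed under taking prefixes. Its members are \emph{nodes}, and its maximal members are \emph{leaves}.

\begin{definition}
A trie is \emph{rich} if the map $\lps$ is injective on it. A nonempty palindrome $h$ is a \emph{root} of a trie if it is a node but not a leaf, every node is a prefix of $h$ or begins with $h$, and $h$ occurs in nodes only as a prefix.
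\end{definition}

The nodes of a rich trie are rich words. The first occurrence of a palindrome $p$ in a word ends a prefix $v$ with $\lps(v)=p$. This has two consequences. In a rich trie, if $\lps(v)$ occurs in a node $w$, then $v$ is a prefix of $w$. Also, by counting palindromes in finite subtries, a trie is rich as soon as we can assign pairwise distinct palindromic suffixes to its nodes.

\begin{lemma}\label{closure}
Let $T$ be a rich trie with root $h$.
\begin{enumerate}
\item[(a)] The words $v^+$, where $v$ is a leaf, are distinct complete returns to $h$. Adding their prefixes to $T$ gives a rich trie.
\item[(b)] If $v$ is a leaf and $z=v^+$, then the prefixes of the words $zt$ with $ht\in T$ form a rich trie with root $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) To a new node $vs$ assign $\tilde s\lps(v)s$. This palindrome does not occur in $T$, where $\lps(v)$ occurs only at the end of $v$. If two leaves $v,v'$ gave the same palindrome, one of $\lps(v),\lps(v')$ would contain the other, which forces $v=v'$. So the enlarged trie is rich. The first complete return to $h$ in $v^+$ is then a palindrome with prefix $v$, and hence equals $v^+$.

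(b) To a prefix of $z$ assign its longest palindromic suffix. To a longer node $zt$ assign $\tilde tht$ if $ht$ is a prefix of $z$, and $\lps(ht)$ otherwise. Only the words $\tilde tht$ have an occurrence of $h$ that is neither a prefix nor a suffix. The other assigned words are distinct by (a). Finally, $h$ occurs only twice in $zt$, so $z$ occurs once.
\end{proof}

A \emph{bridge} is a finite rich trie over $\{0,1\}$ with a root $0^k$ and a \emph{marked} leaf whose longest palindromic suffix is a power $1^l$. The \emph{trivial} bridge consists of the prefixes of $01$. We may lengthen a bridge by prepending $0$ to all its words, or by appending $1$ to its marked leaf. Each operation adds one node and one palindrome, and yields a bridge.

Given bridges $B_1,\dots,B_{N-1}$, rename the letters $0,1$ of $B_i$ as $i,i+1$. The marked leaf of $B_i$ now ends with a power of $i+1$, and the root of $B_{i+1}$ is such a power. Lengthen the shorter of these two runs, and identify them. The resulting trie over $\{1,\dots,N\}$ is the \emph{chain} of the bridges. It inherits the first root and the last marked leaf.

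A chain is rich. Indeed, a node of $B_i$ beyond its root has in $B_i$ a longest palindromic suffix with largest letter $i+1$, so different bridges supply different palindromes. This also shows that $\lps(v)$ contains the largest letter of $v$, for every nonempty node $v$.

The substitutions in the next lemma come from the class $P_{ret}$ of \cite{BPS11}.

\begin{lemma}\label{subst}
Let $ht_1,\dots,ht_N$ be distinct complete returns to a nonempty palindrome $h$, listed in lexicographic order, whose prefixes form a rich trie. Put $\psi(i_1\cdots i_n)=ht_{i_1}\cdots t_{i_n}$. For every chain $T$ over $\{1,\dots,N\}$, the prefixes of the words $\psi(v)$, $v\in T$, form a rich trie.
\end{lemma}
\begin{proof}
Let $S=[i,j]$ be an interval of letters. Let $v_S$ be the node with $v_Si\in T$ and $\lps(v_Si)=i$. To every other node $v$ that can be extended in $T$ by a letter of $S$, we assign a palindromic suffix $p_S(v)$ that is preceded in $v$ by a letter of $S$. Let $g$ be the node that ends with the longest run $i^l$.
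\begin{itemize}
\item If $g$ is not a prefix of $v$, the extending letter is $i$. Define $p_S(v)$ by $\lps(vi)=i\,p_S(v)\,i$.
\item If $v=g$, put $p_S(v)=i^{l-1}$.
\item If $g$ is a proper prefix of $v$ and $j+1$ does not occur in $v$, put $p_S(v)=\lps(v)$. The run $i^l$ occurs once in $v$ and is followed by the first $i+1$. So $\lps(v)$ does not contain this whole run, and it is preceded by a letter of $S$.
\item If $j+1$ occurs in $v$, the extending letter is $j$. Define $p_S(v)$ by $\lps(vj)=j\,p_S(v)\,j$.
\end{itemize}
Within each case $p_S$ is injective, because $T$ is rich. The first two cases give different words, because $i^{l+1}$ does not occur. They use only letters up to $i$, whereas the largest letter of $p_S(v)$ lies in $[i+1,j]$ in the third case and equals $j+1$ in the fourth. So $p_S$ is injective.

The returns are palindromes, so $\psi$ commutes with reversal. The word $\psi(v)$ has only the $|v|+1$ evident occurrences of $h$. Every node of the image that is longer than $h$ is uniquely of the form $\psi(v)t$, where $t$ is a nonempty prefix of some $t_x$ with $vx\in T$. The set $S$ of all letters $x$ such that $t$ is a prefix of $t_x$ is an interval. Assign to this node the palindromic suffix
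\[
\lps(ht)\quad\text{if }v=v_S,\qquad\qquad\tilde t\,\psi(p_S(v))\,t\quad\text{otherwise.}
\]
To the prefixes of $h$ assign their longest palindromic suffixes. These and the words $\lps(ht)$ are distinct by hypothesis, and contain $h$ at most as a prefix or suffix. A word $\tilde t\psi(p)t$ has an interior occurrence of $h$, and its occurrences of $h$ determine $t$ and $p$. So all the assigned words are distinct.
\end{proof}

We apply the lemma with $h=1$ and the returns $10^{a_1}1,\dots,10^{a_N}1$, where $a_1>\dots>a_N\geq0$. We take $B_1$ trivial, and delete the first letter $1$ of the image. Denote the resulting trie by $[a_1,\dots,a_N]$; it depends also on $B_2,\dots,B_{N-1}$. A bridge placed between the entries $a+1$ and $a$ appears in it through the morphism
\[
\varphi_a\colon\quad0\mapsto0^{a+1}1,\qquad1\mapsto0^a1.
\]

\begin{lemma}\label{lists}
The trie $[a_1,\dots,a_N]$ is rich with root $0^{a_1}$, and it is a bridge if $a_N=0$. For $n\geq k+2\geq3$, the union
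\[
[n+1,k,k-1,\dots,0]\ \cup\ [n+1,n,\dots,k+1]
\]
is a bridge, with the marked leaf of the first trie.
\end{lemma}
\begin{proof}
After the deletion, assign $0^j$ to the node $0^j$, and $1$ to $0^{a_1}1$. Longer nodes keep their longest palindromic suffixes, which do not reach the deleted letter because $0^{a_1}$ occurs only once. If $a_N=0$, the final run of ones of the marked leaf occurs in it only once, so it is the longest palindromic suffix.

In the union, a factor $10^a1$ has $a\leq k$ in the first trie and $a>k$ in the second. So a palindrome occurring in both is a power of $0$, or $0^j10^j$ with $j\leq k$. It already occurs in their common node $0^{n+1}10^k$. Hence $\lps$ is injective on the union.
\end{proof}

\section{Rich words of large complexity}\label{examples}

The two theorems of this section show that Theorems \ref{law} and \ref{zero} cannot be improved.

\begin{theorem}\label{cubic}
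For every $c<(q-1)/\pi^2$ there is a recurrent rich word $\uu$ over $q$ letters with $\lim C_\uu(n)/n^3>c$.
\end{theorem}

\begin{theorem}\label{slow}
For every function $\omega$ with $\omega(n)\to\infty$ there is a uniformly recurrent binary rich word $\uu$ with $C_\uu(n)\geq n^3/\omega(n)$ for all large $n$.
\end{theorem}

Both rest on one recursive construction. For a pair $(\alpha,\beta)$ of positive integers, the \emph{$(\alpha,\beta)$-length} of a binary word counts $\alpha$ for each $0$ and $\beta$ for each $1$. As before, the pair has weight $1/(\alpha\beta)$. Put
\[
\ell_a=a\alpha+\beta,\qquad c_a=(\ell_{a+1},\ell_a).
\]
The $(\alpha,\beta)$-length of $\varphi_a(v)$ is the $c_a$-length of $v$. The weights of the pairs $c_a$ with $a\geq j$ telescope to $1/(\alpha\ell_j)$.

Fix integers $k_1,\dots,k_r\geq30$ and numbers $Q_0,\dots,Q_r\geq1$ with
\begin{equation}\label{param}
Q_i\geq Q_{i-1}\exp(k_i^3).
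\end{equation}
For $1\leq i\leq r$ and $\alpha,\beta\leq Q_i$ we define a bridge $B_i(\alpha,\beta)$, said to be of \emph{stage} $i$. If $\alpha+\beta>Q_i$, it is trivial. Otherwise let $n$ be the largest integer with $\ell_n\leq Q_i$.
\begin{itemize}
\item If $\alpha\leq Q_{i-1}$ or $n<k_i+2$, take $[n+1,n,\dots,0]$, with $B_i(c_a)$ between $a+1$ and $a$ for each $a<n$.
\item Otherwise take $[n+1,k_i,\dots,0]$, with $B_i(c_a)$ for $a<k_i$. If $i<r$, add the \emph{side branch} $[n+1,n,\dots,k_i+1]$, with $B_{i+1}(c_a)$ for $k_i<a<n$.
\end{itemize}
The recursion terminates because $\alpha+\beta$ increases, and Lemma \ref{lists} shows that it produces bridges. The pairs of a side branch created at stage $i$ have total weight at most $\alpha^{-2}\leq Q_{i-1}^{-2}$.

\begin{lemma}\label{length}
The marked leaf of $B_i(\alpha,\beta)$ has $(\alpha,\beta)$-length at most $2Q_i^3/(\alpha\beta)$. Every leaf has $(\alpha,\beta)$-length at most
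\[
\frac{2Q_i^3}{\alpha\beta}+\sum_{j=i}^{r-1}\frac{2Q_{j+1}^3}{Q_{j-1}^2}.
\]
\end{lemma}
\begin{proof}
This is clear for a trivial bridge. Otherwise a leaf comes from a leaf of one of the smaller bridges. Its length is at most the sum of $\ell_{n+1}$, the lengths of the marked leaves of the preceding bridges in the same list, and its length in its own bridge. We have $\ell_{n+1}\leq2Q_i\leq2Q_i^3/(\alpha\ell_n)$, and the pairs $c_a$ with $a<n$ have total weight $1/(\alpha\beta)-1/(\alpha\ell_n)$. Both bounds follow by induction. In a side branch we use that the total weight is at most $Q_{i-1}^{-2}$.
\end{proof}

To measure how much weight survives, consider the \emph{random descent} that repeatedly replaces $(\alpha,\beta)$ by $c_a$, $a\geq0$, with probability $\alpha\beta/(\ell_a\ell_{a+1})$. The probability of a finite sequence of steps is the final weight divided by the initial weight. The descent \emph{passes stage $i$} if it runs through pairs used in the recursion at stage $i$ until it enters a pair of a side branch. The following lemma is proved in the Appendix.

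\begin{lemma}\label{descent}
If $i<r$ and $\alpha,\beta\leq Q_{i-1}$, the descent from $B_i(\alpha,\beta)$ passes stage $i$ with probability at least $1-6/k_i$.
\end{lemma}

After passing stage $i$ both entries are at most $Q_i$, so the lemma can be applied again.

\begin{proof}[Proof of Theorem \ref{cubic}]
Let $\varepsilon>0$. Choose infinite sequences $(k_i)$ and $(Q_i)$ satisfying (\ref{param}), with $Q_0=1$ and $\sum6/k_i<\varepsilon$. For each $r$, form the chain of $q-1$ copies of $B_1(1,1)$. Increasing $r$ changes no root or marked leaf in the recursion; it only adds side branches. So the union $T$ of these chains is a rich trie with a root, and each of its nodes is a prefix of a leaf.

Enumerate the leaves of $T$. Apply Lemma \ref{closure}(b) to the first leaf, then to the word that the second leaf has become, and so on. The successive roots are palindromes, each a proper prefix of the next. They converge to a recurrent rich word $\uu$ that contains every node of $T$.

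We use standard facts on Sturmian words \cite[Chapter 2]{Lo}. Let the descent from $(1,1)$ take the steps $a_1,\dots,a_j$ and reach $(\alpha,\beta)$. The images of $0$ and $1$ under $\varphi_{a_1}\cdots\varphi_{a_j}$ are Christoffel words of lengths $\alpha$ and $\beta$. Their frequencies of the letter $1$ bound an interval of length $1/(\alpha\beta)$, which is tiled by the intervals of the next step. So the intervals shrink to a uniformly distributed point $x\in[0,1]$.

With probability at least $1-\varepsilon$ the descent passes all stages. In that case all these Christoffel words occur in $\uu$, over each of the $q-1$ pairs of consecutive letters. Hence so do all factors of the Sturmian words of slope $x$.

The right special factor of length $n$ of slope $x$ determines $\lfloor jx\rfloor$ for $j\leq n+1$, and thus the Farey interval of order $n+1$ containing $x$. There are $(3/\pi^2+o(1))n^2$ such intervals. Each has length at least $(n+1)^{-2}$, so at most $\varepsilon(n+1)^2$ of them contain none of our slopes. Different pairs of letters share only powers of a letter. Therefore
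\[
C_\uu(n+1)-C_\uu(n)\geq(q-1)\left(\frac3{\pi^2}-\varepsilon-o(1)\right)n^2,
\]
and it remains to take $\varepsilon$ small.
\end{proof}

For uniformly recurrent words we need bridges with many short leaves.

\begin{proposition}\label{supply}
There is an absolute constant $\mu>0$ with the following property. For every $(\alpha,\beta)$ and all sufficiently large $M$, some bridge has at least $\mu M^2/(\alpha\beta)$ unmarked leaves, all its leaves have $(\alpha,\beta)$-length at most $M$, and its marked leaf has $(\alpha,\beta)$-length at most $M^{0.95}$.
\end{proposition}
\begin{proof}
Let $\tau$ be a large absolute constant. Put
\[
\tau_i=(6/5)^{r-i}\tau,\qquad Q_i=M\exp(-\tau_i),\qquad k_i=\lfloor(\tau_i/5)^{1/3}\rfloor,
\]
where $r$ is the largest integer for which $\tau_0\leq0.99\ln M$. Then (\ref{param}) holds, $Q_0\geq M^{0.01}$, and $Q_1\leq M^{5/16}$. We choose $\tau$ so large that, for every $r$, we have $k_i\geq30$ and
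\[
\sum_i\frac6{k_i}\leq\frac12,\qquad
\sum_{j=1}^{r-1}\frac{2Q_{j+1}^3}{Q_{j-1}^2}=2M\sum_{j=1}^{r-1}\exp(-0.12\,\tau_{j+1})\leq\frac M2.
\]
For large $M$, Lemma \ref{length} gives the required lengths for $B_1(\alpha,\beta)$.

By Lemma \ref{descent}, the descent enters a side branch created at stage $r-1$ with probability at least $1/2$. It enters any particular one with probability at most $\alpha\beta/Q_{r-2}^2$. Each of these side branches ends in its own unmarked leaf. So we can take $\mu=\exp(-2.88\tau)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
We construct palindromes $h_n$ and finite sets $\mathcal R_n$ of complete returns to $h_n$, whose prefixes form rich tries. Let $N_n=|\mathcal R_n|$, let $\Lambda_n$ be the greatest length in $\mathcal R_n$, and put $\eta_n=(N_n-1)/\Lambda_n^2$. We start with $h_0=1$ and $\mathcal R_0=\{101,11\}$.

List $\mathcal R_n$ lexicographically as $h_nt_1,\dots,h_nt_{N_n}$, and choose a large $M$. For each pair $(|t_i|,|t_{i+1}|)$ take a bridge from Proposition \ref{supply}. Form their chain and apply Lemma \ref{subst}. We obtain a rich trie whose root is the image of the root of the chain. It has at least $\mu\eta_nM^2+1$ leaves, of length at most $M+o(M)$. The image $v$ of the marked leaf has length $o(M)$ and contains every word of $\mathcal R_n$.

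Apply Lemma \ref{closure}(b) to $v$, which gives the new root $h_{n+1}=v^+$. Then apply Lemma \ref{closure}(a) to the new trie, which gives $\mathcal R_{n+1}$. For large $M$ we have $\Lambda_{n+1}\leq3M$, and so $\eta_{n+1}\geq\mu\eta_n/9$. Thus
\begin{equation}\label{eta}
\eta_n\geq(\mu/9)^n/9,
\end{equation}
while each $N_n$ with $n\geq1$ can be made as large as we wish.

Each $h_n$ is a proper prefix of $h_{n+1}$. Let $\uu$ be their limit. It is rich and contains all words of every $\mathcal R_n$.

Let $\mathcal S_n$ be the set of words that begin and end with $h_n$ and whose complete returns to $h_n$ all lie in $\mathcal R_n$. This set is closed under reversal, and under overlapping two members in at least $|h_n|$ letters. In particular it is closed under $w\mapsto w^+$. The construction therefore gives $h_{n+1}\in\mathcal S_n$ and $\mathcal R_{n+1}\subset\mathcal S_n$, whence $\mathcal S_{n+1}\subset\mathcal S_n$. So $h_j\in\mathcal S_n$ for all $j\geq n$. Each prefix $h_n$ thus occurs in $\uu$ with bounded gaps, and $\uu$ is uniformly recurrent.

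The trie of $\mathcal R_n$ has $N_n-1$ branching nodes. They are special factors of $\uu$, each of weight at least $(3\Lambda_n)^{-2}$. They form an antichain, since each contains $h_n$ exactly once, as a prefix. Hence $\Phi_m\geq\eta_n/9$ for $m\leq|h_n|$.

Now let $|h_{n+1}|<m\leq|h_{n+2}|$ with $n\geq1$. By (\ref{eta}) we have $\Phi_m\geq\epsilon_n$, where $\epsilon_n=(\mu/9)^{n+2}/81$ does not depend on our choices of $M$. Also $m\geq N_n$, because $h_{n+1}$ contains all of $\mathcal R_n$. If $N_n$ was chosen large enough, then Lemma \ref{lower} gives
\[
C_\uu(m)\geq\sum_{j<m}\left(\frac{\epsilon_n^2j^2}{192}-1\right)\geq\frac{\epsilon_n^2m^3}{1000}\geq\frac{m^3}{\omega(m)}.\qedhere
\]
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{descent}]
Write $k=k_i$. We refine the descent into two moves. The move $\mathsf L$ sends $(\alpha,\beta)$ to $(\alpha,\alpha+\beta)$ and has probability $\beta/(\alpha+\beta)$. The move $\mathsf R$ sends it to $(\alpha+\beta,\beta)$ and has probability $\alpha/(\alpha+\beta)$. The step to $c_a$ is the sequence $\mathsf L^a\mathsf R$. The next $j$ moves are all $\mathsf L$ with probability $\beta/(\beta+j\alpha)$.

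When the larger entry first exceeds $Q_{i-1}$, it is at most $2Q_{i-1}$. Divide the later moves into maximal blocks of equal moves. After the first move of an $\mathsf L$-block we have $\beta>\alpha$. Given the past, the block therefore has length at least $k$ with probability at least $1/k$. Its remaining moves multiply $\beta$ by more than $k^3$ with probability at most $k^{-3}$. The same estimates hold for $\mathsf R$-blocks. So, outside an event of probability at most
\[
\frac{2k^2+2}{k^3}+\left(1-\frac1k\right)^{k^2}\leq\frac5k,
\]
two things happen. Each of the first $2k^2+2$ blocks multiplies the larger entry by at most $2k^3$, and one of the blocks numbered $3,\dots,2k^2+2$ is an $\mathsf L$-block of length at least $k$.

That block, with the following move, is a step with $\alpha>Q_{i-1}$ and $a\geq k$. Since $k\geq30$, it satisfies
\[
\ell_{a+1}\leq4(2k^3)^{2k^2+2}Q_{i-1}\leq\exp(k^3)Q_{i-1}\leq Q_i.
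\]
Now consider the first step of the descent with $\alpha>Q_{i-1}$ and $a\geq k$. Outside the exceptional event it too has $\ell_{a+1}\leq Q_i$, and all earlier steps lead to pairs used at stage $i$. This step enters a side branch unless $a=k$. Given $a\geq k$, the probability of $a=k$ is $\alpha/\ell_{k+1}\leq1/k$. The total probability of failure is thus at most $6/k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMP}
{\sc P.~Bal\'a\v zi, Z.~Mas\'akov\'a, and E.~Pelantov\'a}, {\em Factor versus palindromic complexity of uniformly recurrent infinite words}, Theor. Comput. Sci., 380 (2007), pp.~266--275.

\bibitem{BPS10}
{\sc L.~Balkov\'a, E.~Pelantov\'a, and \v S.~Starosta}, {\em Sturmian jungle (or garden?) on multiliteral alphabets}, RAIRO-Theor. Inf. Appl., 44 (2010), pp.~443--470.

\bibitem{BPS11}
{\sc L.~Balkov\'a, E.~Pelantov\'a, and \v S.~Starosta}, {\em Infinite words with finite defect}, Adv. Appl. Math., 47 (2011), pp.~562--574.

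\bibitem{BDGZ}
{\sc M.~Bucci, A.~De Luca, A.~Glen, and L.~Q. Zamboni}, {\em A connection between palindromic and factor complexity using return words}, Adv. Appl. Math., 42 (2009), pp.~60--74.

\bibitem{DJP}
{\sc X.~Droubay, J.~Justin, and G.~Pirillo}, {\em Episturmian words and some constructions of de Luca and Rauzy}, Theor. Comput. Sci., 255 (2001), pp.~539--553.

\bibitem{Ga}
{\sc D.~Gabri\'c}, {\em Enumeration of rich words}, arXiv:2612.24754, 2026.

\bibitem{GJWZ}
{\sc A.~Glen, J.~Justin, S.~Widmer, and L.~Q. Zamboni}, {\em Palindromic richness}, Eur. J. Combin., 30 (2009), pp.~510--531.

\bibitem{GSS}
{\sc C.~Guo, J.~Shallit, and A.~M. Shur}, {\em Palindromic rich words and run-length encodings}, Inform. Process. Lett., 116 (2016), pp.~735--738.

\bibitem{LPS}
{\sc S.~Labb\'e, E.~Pelantov\'a, and \v S.~Starosta}, {\em On the zero defect conjecture}, Eur. J. Combin., 62 (2017), pp.~132--146.

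\bibitem{Lo}
{\sc M.~Lothaire}, {\em Algebraic Combinatorics on Words}, Cambridge University Press, 2002.

\bibitem{Mi}
{\sc F.~Mignosi}, {\em On the number of factors of Sturmian words}, Theor. Comput. Sci., 82 (1991), pp.~71--84.

\bibitem{Ru17}
{\sc J.~Rukavicka}, {\em On number of rich words}, arXiv:1701.07778, 2017.

\bibitem{Ru21}
{\sc J.~Rukavicka}, {\em Upper bound for palindromic and factor complexity of rich words}, RAIRO-Theor. Inf. Appl., 55 (2021), article 1.

\end{thebibliography}

\end{document}
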